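# A short proof that minimal monomial and toric resolutions are supported on homology CW-posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Tchernev proved that minimal free resolutions of monomial ideals and of toric rings are supported on homology CW-posets. They obtain the poset by repeatedly modifying an incidence poset to remove unwanted homology. We define a suitable order by a single formula. Verifying it takes only elementary linear algebra and the five lemma.

## 1. The theorem

Let $k$ be a field, $R=k[x_1,\dots,x_m]$ and $\mathfrak m=(x_1,\dots,x_m)$. Order $\mathbb Z^m$ coordinatewise. A graded free resolution is *minimal* if its differentials have entries in $\mathfrak m$. We first recall the definitions of [CT].

**Homology CW-posets.** For a poset $P$, let $C(P)$ be the augmented chain complex over $k$ of its order complex. Thus $C_n(P)$ has basis the chains $[a_0>\dots>a_n]$, and $C_{-1}(P)=k[\,]$. For $w\in C(P_{<a})$, let $a*w$ be obtained by prepending $a$ to each chain. Then
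$$\partial(a*w)=w-a*\partial w. \tag{1}$$
Let $d(a)$ be the dimension of the order complex of $P_{\le a}$. We call $P$ an *hcw-poset* if, for every $a$, the number $d(a)$ is finite and the homology of $C(P_{<a})$ is $k$ in degree $d(a)-1$ and zero elsewhere.

**The conic complex.** Let $\Delta^n$ be the order complex of $\{a:d(a)\le n\}$. The *conic complex* $\mathcal C(P)$ has terms $H_n(\Delta^n,\Delta^{n-1};k)$ for $n\ge0$, with differential induced by the simplicial boundary.

The complex $\Delta^n$ has dimension at most $n$, and its $n$-chains are the sums $\sum_{d(a)=n}a*w_a$. By (1), such a sum is a relative cycle exactly when every $w_a$ is a cycle. Hence
$$\mathcal C_n(P)=\bigoplus_{d(a)=n}\mathcal C^a(P),\qquad \mathcal C^a(P)=\{a*w: w\in C_{d(a)-1}(P_{<a}),\ \partial w=0\}. \tag{2}$$

A *labeling* is an order-preserving map $\deg:P\to\mathbb Z^m$. The *homogenization* $\widehat{\mathcal C}(P)$ is obtained by replacing $\mathcal C^a$ with $\mathcal C^a\otimes_k R(-\deg a)$ and multiplying each component $\mathcal C^a\to\mathcal C^c$ of the differential by $x^{\deg a-\deg c}$. The labeled poset *supports* any graded complex isomorphic to $\widehat{\mathcal C}(P)$.

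**Incidence posets.** Let $(F,f)$ be a free resolution with basis $B=\bigsqcup B_n$ and augmentation $f_0$. The *support* of a vector is the set of basis elements occurring in it. The basis has *minimal support* if, for all $n\ge1$ and $b\in B_n$, no nonzero element of $\ker f_{n-1}$ has support properly contained in $\operatorname{supp}f_n(b)$. The *incidence order* on $B$ is generated by the relations $c<b$ for $c\in\operatorname{supp}f_n(b)$.

Finally, a *monomial module* is a $\mathbb Z^m$-graded $R$-submodule of $k[x_1^{\pm1},\dots,x_m^{\pm1}]$.

> **Theorem.**
>
> **(a)** Let $M$ be a monomial ideal or, more generally, the monomial module generated by $\{x^\gamma:\gamma\in A\}$ for an antichain $A\subseteq\mathbb Z^m$. Then a labeled hcw-poset supports a minimal $\mathbb Z^m$-graded free resolution of $M$.
>
> **(b)** Let $L\subseteq\mathbb Z^m$ be a subgroup with $L\cap\mathbb N^m=0$, and let $Q$ be the image of $\mathbb N^m$ in $\mathbb Z^m/L$. There is a labeled hcw-poset $P$ with a free $L$-action satisfying $\deg(\ell a)=\deg a+\ell$, such that $\pi\widehat{\mathcal C}(P)$ is a minimal $(\mathbb Z^m/L)$-graded free resolution of $k[Q]$ over $R$. Here $\pi N=N/\langle \ell y-y:\ell\in L,\ y\in N\rangle$.
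>
> **(c)** Let $B$ be any homogeneous basis with minimal support of a minimal $\mathbb Z^m$-graded free resolution $F$ of a monomial module. Then the incidence order on $B$ supports $F$, and it extends to an hcw order that supports $F$.

## 2. Previous work and what is new

Bayer and Sturmfels [BS] introduced resolutions supported on regular CW-complexes. Reiner and Welker [RW] showed that minimal resolutions need not be of this kind, and Velasco [V] showed that arbitrary CW-complexes do not suffice either.

The best previous results I know are those of Clark and Tchernev [CT]. Part (a) for ideals is their main theorem, Theorem 6.1. Part (b), with $\mathbb Z^m/L$ torsion-free, is their Theorem 6.6. Part (c) is their Theorem 4.10 combined with Theorem 5.6. I know of no other proof, although I could not search the literature.

Their proof has three stages.

1. An exchange algorithm converts a basis into one with minimal support (Lemma 3.5).
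2. The conic complex of the incidence poset is computed (Theorem 4.6).
3. That poset need not be hcw, so it is repaired one element and one homological degree at a time (Lemma 5.3 and Theorem 5.6). Each repair puts simplicial cycles in a normal form, makes a well-ordered sequence of minimal choices of fillings, and checks that higher homology and the conic complex are unchanged.

**What is new is the proof, and specifically the order (4) below.** Below a basis element $b$ we put *everything* that the labels allow and that lies at least two homological degrees lower. One homological degree lower, we put a "spanning tree" and one more element. Transitivity is then automatic, and each principal lower set visibly spans an exact complex.

This eliminates stage 3, the technical core of [CT]. A single comparison lemma then gives both the hcw property and the conic complex. We also avoid the exchange algorithm, by choosing suitable generators as the resolution is built. No result of [CT] is used.

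Several ingredients are borrowed:

- Bases with minimal support come from [CT], where they are related to the simple syzygies of Charalambous and Thoma.
- The passage to labeled complexes of vector spaces follows [BS] and [PV]. The quotient by $L$ comes from [BS].
- Viewing column bases of boundary matrices as higher-dimensional spanning trees goes back at least to Kalai [K]. Eagon, Miller and Ordog [EMO] use such trees to construct differentials of monomial resolutions.
- The map $\varphi$ in Step 3 is the classical barycentric subdivision operator. It is also the map underlying [CT, Theorem 4.6].

## 3. Proof of (a)

For a monomial ideal, take $A$ to be the set of exponents of its minimal generators. Let $E=A+\mathbb N^m$, the set of exponents of monomials in $M$.

Only finitely many elements of $E$ lie below a given $\alpha$. Indeed, the antichain $A\cap(\alpha-\mathbb N^m)$ is finite by Dickson's lemma, and intervals in $\mathbb Z^m$ are finite. In particular, we may use induction over $E$.

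We work with complexes of vector spaces with chosen bases,
$$K:\quad\cdots\xrightarrow{\partial}kB_1\xrightarrow{\partial}kB_0\xrightarrow{\partial}K_{-1}=k\to0,$$
together with a map $\deg:B=\bigsqcup_{n\ge0}B_n\to E$. We use the following notation.

- We write $|b|=n$ for $b\in B_n$.
- We put $B^\alpha=\{b\in B:\deg b\le\alpha\}$ and $B_n^\alpha=B_n\cap B^\alpha$.
- For $U\subseteq B$, we put $K(U)=K_{-1}\oplus kU$.
- A *circuit* is a nonzero cycle in some $kB_n$ whose support is inclusion-minimal among the supports of nonzero cycles.

### Step 1. A minimal resolution whose boundaries are circuits

**Lemma 1.** *There is such a complex $K$ with the following properties.*

- **(K1)** *If $|b|=0$, then $\partial b=1$. If $|b|\ge1$, then $\deg c<\deg b$ for all $c\in\operatorname{supp}\partial b$.*
- **(K2)** *For each $\alpha\in E$, the complex $K(B^\alpha)$ is exact and every $B_n^\alpha$ is finite.*
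- **(K3)** *If $|b|\ge1$, then $\partial b$ is a circuit.*

*Proof.* Take $B_0=A$, with $\deg b=b$ and $\partial b=1$. For $\alpha\in E$, the set $B_0^\alpha$ is finite and $kB_0^\alpha\to k$ is onto.

Suppose $B_0,\dots,B_n$ have been constructed. For $\alpha\in E$, let $Z^\alpha$ be the space of cycles in $kB_n^\alpha$, and let $Z^{<\alpha}=\sum_{\beta\in E,\,\beta<\alpha}Z^\beta$. The space $Z^\alpha$ is spanned by circuits: the support of a nonzero cycle contains the support of a circuit, and subtracting a suitable multiple of that circuit shrinks the support.

Choose circuits in $Z^\alpha$ that give a basis of $Z^\alpha/Z^{<\alpha}$. For each chosen circuit $z$, put an element $b=(\alpha,z)$ in $B_{n+1}$, with $\deg b=\alpha$ and $\partial b=z$. Every $B_{n+1}^\alpha$ is finite, and induction on $\alpha$ gives $\partial(kB_{n+1}^\alpha)=Z^\alpha$. Continuing in this way gives (K2) and (K3).

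For the strict inequality in (K1), it suffices to show that no cycle in any $kB_j^\alpha$ involves a basis element of degree exactly $\alpha$. For $j=0$, such an element would be the only member of $B_0^\alpha$, and it is not a cycle. For $j=n+1$, the elements of degree $\alpha$ have boundaries that are independent modulo $Z^{<\alpha}$, while the other elements of $B_{n+1}^\alpha$ have boundaries in $Z^{<\alpha}$. ∎

Let $F$ be the homogenization of $K$. That is, $F_n=\bigoplus_{b\in B_n}R(-\deg b)$, and $\partial b=\sum\lambda_c c$ is replaced by $\sum\lambda_cx^{\deg b-\deg c}c$. Map $F_0\to M$ by $b\mapsto x^{\deg b}$.

The degree $\alpha$ part of $F\to M\to0$ is $K(B^\alpha)$ if $\alpha\in E$, and is zero otherwise. So $F$ resolves $M$ by (K2), and it is minimal by (K1).

### Step 2. The order

Let $K$ be any complex satisfying (K1)–(K3). For $b\in B_0$, put $S_b=\varnothing$.

For $b\in B_n$ with $n\ge1$, let $\alpha=\deg b$ and pick $e\in\operatorname{supp}\partial b$. Since $\partial b$ is a circuit, the elements of $(\operatorname{supp}\partial b)\setminus\{e\}$ have linearly independent boundaries. Extend this set to a set $T\subseteq B_{n-1}^\alpha$ whose boundaries form a basis of $\partial(kB_{n-1}^\alpha)$, and put $S_b=T\cup\{e\}$. The kernel of $\partial$ on $kS_b$ has dimension at most one and contains $\partial b$. Therefore
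$$\ker(\partial|_{kS_b})=k\,\partial b\ne0,\qquad \partial(kS_b)=\partial(kB_{n-1}^\alpha). \tag{3}$$

Define a relation on $B$ by
$$\boxed{\ c<b\iff c\in S_b,\quad\text{or}\quad |c|\le|b|-2\ \text{ and }\ \deg c\le\deg b.\ } \tag{4}$$

If $c<b$, then $|c|<|b|$ and $\deg c\le\deg b$. So $a<c<b$ implies $|a|\le|b|-2$ and $\deg a\le\deg b$, and hence $a<b$. Thus (4) defines a poset $P$ on $B$, and $\deg$ is a labeling.

Each $P_{\le b}$ is finite, and **each $K(P_{\le b})$ is an exact subcomplex of $K$**. For $|b|=0$, it is the isomorphism $kb\to k$. For $|b|=n\ge1$ and $\alpha=\deg b$, it is
$$0\to kb\to kS_b\to K(B^\alpha)_{n-2}\to\cdots\to K(B^\alpha)_{-1}\to0,$$
which is exact by (3) and (K2).

### Step 3. Barycentric subdivision

**Lemma 2.** *Let $P$ be a poset on $B$ in which $c<b$ implies $|c|<|b|$. Suppose that every $P_{\le b}$ is finite and every $K(P_{\le b})$ is an exact subcomplex of $K$. Then $P$ is an hcw-poset with $d(b)=|b|$, and there is an isomorphism of complexes $\varphi:K_{\ge0}\to\mathcal C(P)$ taking each $kb$ onto $\mathcal C^b(P)$.*

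*Proof.* Define a linear map $\varphi:K\to C(P)$ recursively by
$$\varphi(1)=[\,],\qquad \varphi(b)=b*\varphi(\partial b). \tag{5}$$
Since $\partial b\in K(P_{<b})$, induction on $|b|$ shows that $\varphi(b)$ is defined and lies in $C(P_{\le b})$. By (1) and the same induction,
$$\partial\varphi(b)=\varphi(\partial b)-b*\varphi(\partial\partial b)=\varphi(\partial b).$$
So $\varphi$ restricts to a chain map $K(U)\to C(U)$ for every lower set $U$.

We claim that this map is an isomorphism on homology when $U$ is finite, and we induct on the size of $U$. If $U$ is empty, the map is $k\xrightarrow{\sim}k[\,]$. If $U=P_{\le b}$, both complexes are exact, the first by hypothesis and the second because the order complex is a cone.

Otherwise, take $b$ maximal in $U$. Then $U$ is the union of the strictly smaller lower sets $V=P_{\le b}$ and $W=U\setminus\{b\}$, and every chain of $U$ lies in $V$ or in $W$. For both $X=K$ and $X=C$ we therefore have a short exact sequence
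$$0\to X(V\cap W)\to X(V)\oplus X(W)\to X(U)\to0.$$
The map $\varphi$ is a morphism between these sequences. The five lemma, applied to their long exact homology sequences, proves the claim.

Now fix $b\in B_n$. The complex $K(P_{<b})$ is the exact complex $K(P_{\le b})$ with its top term $kb$ deleted. Its homology is thus one-dimensional, lies in degree $n-1$, and is spanned by $\partial b$. By the claim, the same holds for $C(P_{<b})$, with generator $\varphi(\partial b)$.

The order complex of $P_{<b}$ has dimension at most $n-1$, because $|\cdot|$ is strictly increasing. Its nonzero homology forces equality. Hence $d(b)=n$, and $P$ is an hcw-poset.

In top dimension, cycles and homology coincide. So (2) shows that $\mathcal C^b(P)$ has basis $b*\varphi(\partial b)=\varphi(b)$, which gives the stated isomorphism. ∎

Apply Lemma 2 to the poset of Step 2. Since $\varphi$ takes $kb$ onto $\mathcal C^b(P)$, it homogenizes to an isomorphism $F\cong\widehat{\mathcal C}(P)$. **This proves (a).** ∎

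## 4. Proof of (b)

Since $L\cap\mathbb N^m=0$, the set $A=L$ is an antichain. Let $L$ act on $B_0=L$ by translation, on $K_{-1}$ trivially, and on $M$ by multiplication by $x^\ell$. We make the choices of Section 3 equivariantly.

- In Step 1, choose the circuits for one $\alpha$ in each $L$-orbit of $E$, and use their $\ell$-translates for $\alpha+\ell$. The rule $\ell(\alpha,z)=(\alpha+\ell,\ell z)$ extends the action to $B_{n+1}$.
- In Step 2, choose $S_b$ for one $b$ in each orbit, and set $S_{\ell b}=\ell S_b$.

No conflicts arise, because $L$ acts freely on $E$, and hence on $B$ since $\deg(\ell b)=\deg b+\ell$. The action commutes with $\partial$, preserves the order (4), and commutes with the map (5). So $F\cong\widehat{\mathcal C}(P)$ equivariantly, and it remains to examine $\pi F$.

Each $\pi F_n$ is $R$-free on $B_n/L$. The entries of the differentials of $\pi F$ are sums of entries for $F$, so they lie in $\mathfrak m$.

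The group $L$ permutes the summands of $\bigoplus_{\ell\in L}F_{\alpha+\ell}$ simply transitively, and likewise for $M$. Hence the part of $\pi F\to\pi M\to0$ in degree $\alpha+L$ is isomorphic to the exact complex $F_\alpha\to M_\alpha\to0$.

Finally, $\pi M$ has $k$-basis $(L+\mathbb N^m)/L=Q$, on which $x_i$ acts by adding the class of the $i$th unit vector. Thus $\pi M\cong k[Q]$, and $\pi F$ is a minimal free resolution of it. ∎

## 5. Proof of (c)

Let $(F,f)$ be the given minimal resolution of the monomial module $M$. We first check that it comes from a complex satisfying (K1)–(K3).

Minimality gives $F_0/\mathfrak mF_0\cong M/\mathfrak mM$. After rescaling, which changes no supports, $B_0$ therefore maps bijectively to the monomials of $M\setminus\mathfrak mM$. So these monomials generate $M$, and their exponents form an antichain $A$. Also $f_n(b)\ne0$ for $b\in B_n$, because $\ker f_n\subseteq\mathfrak mF_n$. By induction on $n$, all degrees of basis elements lie in $E=A+\mathbb N^m$.

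Setting every $x_i=1$ gives a complex $K$ whose homogenization is $F$.

- (K1) holds because $F$ is minimal.
- Exactness in (K2) holds because $F$ is a resolution. The size of $B_n^\alpha$ is $\sum_{\beta\le\alpha}\dim_k\operatorname{Tor}^R_n(M,k)_\beta$ in every minimal resolution, so it is finite by Step 1.
- (K3) follows from minimal support, since every cycle of $K$ homogenizes, in a sufficiently large degree, to a cycle of $F$ with the same support.

Steps 2 and 3 now give an hcw order $P$ on $B$ that supports $F$. It extends the incidence order $P'$, because $\operatorname{supp}\partial b\subseteq S_b$.

In $P'$, each element of $B_n$ with $n\ge1$ lies above an element of $B_{n-1}$. So $d(b)=|b|$ in $P'$ too, and (2) gives
$$\mathcal C^b(P')\subseteq\mathcal C^b(P)=k\,\varphi(b).$$
The recursion (5) uses only chains of $P'$, so $\varphi(b)\in\mathcal C^b(P')$. Hence $\mathcal C(P')=\mathcal C(P)$ summand by summand, and $P'$ supports $F$. ∎

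## 6. Two illustrations

For $|b|=2$ and $\alpha=\deg b$, the sets $B_0^\alpha$ and $B_1^\alpha$ are the vertices and edges of a connected graph, and $\operatorname{supp}\partial b$ is a simple cycle in it. The set $T$ is a spanning tree. So $P_{<b}$ is the face poset of that cycle with trees attached to reach all remaining vertices, and it has the homology of a circle.

The example in [CT] whose incidence poset is not hcw is the Stanley–Reisner ideal of the six-vertex projective plane in characteristic $2$. Its Betti numbers are $(10,15,7,1)$. The top basis element $b$ has degree $(1,\dots,1)$, and $\partial b$ involves six of the seven elements of $B_2$. Since $\partial$ has rank $6$ on $kB_2$, Step 2 gives $|S_b|=7$. Thus (4) contains from the outset the relation that [CT] add by their repair procedure.

## References

These are cited for credit only. The proofs above do not depend on them.

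- **[BS]** D. Bayer and B. Sturmfels, *Cellular resolutions of monomial modules*, J. Reine Angew. Math. 502 (1998).
- **[CT]** T. B. P. Clark and A. B. Tchernev, *Minimal free resolutions of monomial ideals and of toric rings are supported on posets*, arXiv (2015); Trans. Amer. Math. Soc. 371 (2019). Numbering follows the supplied version.
- **[EMO]** J. Eagon, E. Miller and E. Ordog, *Minimal resolutions of monomial ideals*, arXiv (2019).
- **[K]** G. Kalai, *Enumeration of $\mathbb Q$-acyclic simplicial complexes*, Israel J. Math. 45 (1983).
- **[PV]** I. Peeva and M. Velasco, *Frames and degenerations of monomial resolutions*, Trans. Amer. Math. Soc. 363 (2011).
- **[RW]** V. Reiner and V. Welker, *Linear syzygies of Stanley–Reisner ideals*, Math. Scand. 89 (2001).
- **[V]** M. Velasco, *Minimal free resolutions that are not supported by a CW-complex*, J. Algebra 319 (2008).
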